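\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\FQ}{\mathbb{F}_Q}
\newcommand{\FQQ}{\mathbb{F}_{Q^2}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{On the Sphere-Packing Bound for Linear Codes\\ List Decodable From Two Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
If a linear code over $\Fq$ with $N$ parity checks is list decodable from two errors with list size $L$, then the sphere-packing bound limits its length to about $\sqrt{2Lq^N}/(q-1)$. For binary codes and fixed $L$, the known constructions miss this value by a factor of at least $\sqrt2$, which is also the gap for Sidon sets in $\F_2^N$. We prove that, for every $q$, the bound is attained up to a factor $1-O_q((\ln L/L)^{1/3})$, uniformly for all $N\ge L$. In particular, the largest subset of $\F_2^N$ in which every nonzero sum has at most $g$ representations has size $(1-o(1))\sqrt{g2^N}$ as $g\to\infty$, uniformly for $N\ge g$. We also give two explicit classes of codes and determine their list size distributions. The binary class improves on the asymptotic density of BCH codes already for $L=2$.
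\end{abstract}

\section{Introduction}\label{sec1}

A list decoder may return several codewords, provided that the transmitted one is among them. This relaxation allows codes to come much closer to the volume bound than is known to be possible with unique decoding \cite{El,GHK}. The effect is well understood when the number of errors is proportional to the length and codes are compared by their rates. For a fixed number of errors, the rate tends to one, and the question is how long a code with a given redundancy can be.

A code $\cC\subseteq\Fq^n$ is {\em $(2,L)$-list decodable} if every Hamming ball of radius two contains at most $L$ codewords. Such a ball has
$$
B_q(n)=1+(q-1)n+(q-1)^2\binom n2
$$
elements. We say that $\cC$ has {\em $N$ parity checks} if it is the kernel of an $N\times n$ matrix over $\Fq$. In that case each syndrome belongs to at most $L$ vectors of weight at most two, which gives the sphere-packing bound
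\begin{equation}\label{eqsphere}
B_q(n)\le Lq^N.
\end{equation}
The ratio $B_q(n)/(Lq^N)$ is called the {\em density} of the code. We write $n_q(N,L)$ for the largest length of a $(2,L)$-list decodable linear code with $N$ parity checks.

The case $L=1$ is the classical problem on linear codes of minimum distance five. Binary BCH codes and Zetterberg codes \cite{Ze} have density tending to $\frac12$, and no better infinite family of binary linear codes is known. Punctured Preparata codes \cite{Pr} have density tending to one, but they are nonlinear. For $q=3,4$, linear codes with redundancy $2\log_qn+O(1)$ are known. For $q\ge5$, the best redundancy we know of is $(\frac73+o(1))\log_qn$, due to Dumer \cite{Du}, so that the density tends to zero. We refer to \cite{YD,Ye} for an account of these results.

The binary problem has a well-known additive form. Let $\alpha_g(G)$ be the largest size of a subset of a finite abelian group $G$ in which each nonzero element of $G$ occurs at most $g$ times as a difference. Counting pairs gives $\alpha_g(G)\le\sqrt{g|G|}+1$. For $G=\F_2^N$, sums and differences coincide, and $g=2$ corresponds to Sidon sets. Lindstr\"om's construction \cite{Li} misses the counting bound by a factor $\sqrt2$ for even $N$ and by a factor $2$ for odd $N$. These gaps are discussed by Czerwinski and Pott \cite{CP}, Nagy \cite{Na}, and Schmutz and Tait \cite{ST}.

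It is natural to ask whether the gap disappears when $L$ or $g$ is a large constant. Deleting a parity check multiplies the list size by at most $q$, but this only preserves the density. Random constructions reach density close to one only when $L$ grows with $N$. We know of no earlier infinite family of binary linear codes with fixed $L$ and limiting density above $\frac12$. Multifold packings of balls of radius one are studied in \cite{KP,Kr}.

The closest earlier result is due to Cilleruelo, Ruzsa and Vinuesa \cite{CRV}. They removed the corresponding factor $\sqrt2$ for sums, as $g\to\infty$, in $\F_p^2$ with $p$ a large prime and in certain cyclic groups. Their sets are unions of parabolas. This construction does not apply in characteristic two, where a parabola is an additive subgroup.

Here we answer the question for every alphabet $\Fq$. We prove that
\begin{equation}\label{eqmain}
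n_q(N,L)=\left(1+O_q\!\left(\Big(\frac{\ln L}{L}\Big)^{1/3}\right)\right)\frac{\sqrt{2Lq^N}}{q-1}
\qquad\text{for all } N\ge L\ge2,
\end{equation}
and we obtain the same estimate for $\alpha_g(\F_2^N)/\sqrt{g2^N}$. The error term does not depend on $N$. Thus a constant list size suffices to reach any prescribed density below one, at every sufficiently large redundancy. For special list sizes, we construct explicit codes with a smaller loss. Their limiting density is $(1-\frac1{2L})^2$ when $q$ is even and $2L$ is a power of $q$, and $1-\frac1{2L+1}$ when $q$ is odd and $2L+1$ is a power of $q$.

For even $q$, the columns of our parity check matrices are taken from concentric circles whose radii form an additive group. The union of these circles is one of Denniston's maximal arcs \cite{De}. We count the representations of a syndrome with Niho's technique \cite{Ni}, in which the polar representation reduces the problem to an equation on the unit circle. The quadratic equation that we obtain also governs the three-weight cyclic codes of Li, Feng and Ge \cite{LFG}. For odd $q$, we use the parabolas of \cite{CRV}, indexed by a subspace on which the quadratic character is prescribed.

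Section \ref{sec2} translates list sizes into representation numbers and states the known results that we use. Sections \ref{sec3} and \ref{sec4} give the explicit codes in even and odd characteristic. Section \ref{sec5} passes to arbitrary $L$ and $N$ and proves (\ref{eqmain}). Section \ref{sec6} lists what remains open.

\section{Preliminaries}\label{sec2}

We first fix the notation. We then express the list sizes of a code through the additive structure of its parity check columns. Finally, we recall three standard tools.

\subsection{Notations}

Throughout, $q$ is a prime power, $k$ and $m$ are positive integers, and
$$
v=q^k,\qquad Q=q^m.
$$
For $z\in\FQQ$, put $\bar z=z^Q$. The {\em unit circle} is the cyclic group $S=\{z\in\FQQ\mid z\bar z=1\}$ of order $Q+1$.

When $q$ is even, $\Tr$ denotes the absolute trace from $\FQ$ to $\F_2$. In this case every $z\in\FQQ^*$ has a unique {\em polar representation} $z=uy$ with $u\in\FQ^*$ and $y\in S$, where $u^2=z\bar z$.

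When $q$ is odd, $\eta_Q$ and $\eta_v$ denote the quadratic characters of $\FQ$ and $\F_v$, extended by zero at the origin.

For a subset $A$ of an abelian group, we put
$$
r_A(z)=|\{(x,y)\in A\times A\mid x+y=z\}|.
$$
Constants implied by $O(\cdot)$ and $\Theta(\cdot)$ depend only on $q$.

\subsection{Cones and List Sizes}

Let $G$ be an $N$-dimensional vector space over $\Fq$. A {\em cone} is a subset $A\subseteq G\setminus\{0\}$ that is closed under multiplication by $\Fq^*$. Choose one vector from each $\Fq^*$-orbit in $A$, and use these vectors as the columns of a parity check matrix. The resulting code $\cC_A$ has length $|A|/(q-1)$ and $N$ parity checks.

Let $\Lambda(z)$ be the number of vectors of weight at most two with syndrome $z\in G$. This is the number of codewords within distance two of any word with syndrome $z$. Hence $\cC_A$ is $(2,L)$-list decodable if and only if $\Lambda(z)\le L$ for all $z$.

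\begin{lemma}\label{lemcone}
We have $\Lambda(0)=1$. For $z\ne0$,
$$
\Lambda(z)=\begin{cases}
\frac12 r_A(z) & \text{if $z\notin A$},\\[2pt]
\frac12(r_A(z)-q+4) & \text{if $z\in A$}.
\end{cases}
$$
In particular, $\Lambda(z)\le\frac12r_A(z)+1$.
\end{lemma}
\begin{proof}
Vectors of weight one correspond to elements of $A$. Vectors of weight two correspond to unordered pairs of linearly independent elements of $A$. None of these vectors has syndrome zero. Now let $z\ne0$. A linearly dependent pair in $A\times A$ with sum $z$ exists only if $z\in A$. In that case these pairs are the $q-2$ pairs $(\mu z,(1-\mu)z)$ with $\mu\in\Fq\setminus\{0,1\}$, and there is one vector of weight one with syndrome $z$. The formula follows.
\end{proof}

\subsection{Roots on the Unit Circle and Two Inequalities}

The following root count is standard in the theory of Niho exponents. We include its short proof.

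\begin{lemma}\label{lemroots}
Let $q$ be even, $d\in\FQQ^*$ and $b\in\FQ$. The number of $y\in S$ with
$$
\bar dy^2+by+d=0
$$
equals $1$ if $b=0$, and equals $1-(-1)^{\Tr(d\bar d/b^2)}$ if $b\ne0$.
\end{lemma}
\begin{proof}
For $b=0$, the equation reads $y^2=d/\bar d$. The right side lies in $S$, which has odd order, so there is exactly one solution in $S$.

For $b\ne0$, put $y=bx/\bar d$ and $e=d\bar d/b^2\in\FQ^*$. The equation becomes $x^2+x+e=0$, and $y\in S$ if and only if $x\bar x=e$. If $\Tr(e)=1$, the two roots are conjugate over $\FQ$ and have product $e$, so both satisfy this condition. If $\Tr(e)=0$, the roots lie in $\FQ$. Then $x\bar x=x^2=x+e\ne e$, since $x\ne0$.
\end{proof}

We also need Weil's bound and McDiarmid's inequality.

\begin{lemma}{\rm\cite[Theorem 5.41]{LN}}\label{lemweil}
Let $q$ be odd and let $f\in\FQ[X]$ be monic and squarefree of degree $e\ge1$. Then
$$
\Big|\sum_{x\in\FQ}\eta_Q(f(x))\Big|\le(e-1)\sqrt Q.
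$$
\end{lemma}

\begin{lemma}{\rm\cite{Mc}}\label{lemmcd}
Let $X$ be a real function of $D$ independent random variables. Suppose that changing one variable changes $X$ by at most $c$. Then for $x>0$, each of the events $X\ge\mathbb EX+x$ and $X\le\mathbb EX-x$ has probability at most $\exp(-2x^2/(Dc^2))$.
\end{lemma}

\section{Codes in Even Characteristic}\label{sec3}

In this section $q$ is even, $k\le m$, and $V$ is any $k$-dimensional $\Fq$-subspace of $\FQ$. For $u\in\FQ$, the circle of radius $u$ is
$$
P_u=uS=\{z\in\FQQ\mid z\bar z=u^2\}.
$$
These circles are pairwise disjoint. We have $P_0=\{0\}$ and $|P_u|=Q+1$ for $u\ne0$.

\subsection{Sums of Two Circles}

The sum of two circles of nonzero radius covers about half of $\FQQ$, and covers most of these points twice. This is why a single circle gives density $\frac12$. The next lemma shows that the loss cancels when the radii run over $V$ with a fixed sum. Its last assertion is Denniston's theorem \cite{De} that the union of the circles $P_u$, $u\in V$, meets every line in $0$ or $v$ points.

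\begin{lemma}\label{lemcircles}
Let $d\in\FQQ^*$ and $s\in V$. Define
$$
\varphi(u)=|P_u\cap(d+P_{s+u})|,\qquad u\in V.
$$
Then either $\varphi$ is identically $1$, or $\varphi=1-\chi$ for an additive character $\chi$ of $V$, possibly the trivial one. Consequently, $\sum_{u\in V}\varphi(u)\in\{0,v\}$.
\end{lemma}
\begin{proof}
Put $\beta=s^2+d\bar d$, which does not depend on $u$. A point $z\in P_u$ lies in $d+P_{s+u}$ if and only if $(z+d)(\bar z+\bar d)=s^2+u^2$, that is,
\begin{equation}\label{eqline}
\bar dz+d\bar z=\beta.
\end{equation}
Suppose first that $u\ne0$, and write $z=uy$ with $y\in S$. Since $\bar y=y^{-1}$, (\ref{eqline}) is equivalent to
$$
\bar dy^2+\frac{\beta}{u}\,y+d=0.
$$
By Lemma~\ref{lemroots}, we have $\varphi(u)=1$ if $\beta=0$. If $\beta\ne0$, then
$$
\varphi(u)=1-(-1)^{\Tr(d\bar du^2/\beta^2)}=1-(-1)^{\Tr(\theta u)},\qquad\text{where }\theta=\frac{(d\bar d)^{1/2}}{\beta}.
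$$
Both formulas remain valid for $u=0$, because $z=0$ satisfies (\ref{eqline}) exactly when $\beta=0$. The last assertion follows from the orthogonality of characters.
\end{proof}

\subsection{The List Size Distribution}

We append the radius to each point, so that the syndrome of two errors reveals the sum of the two radii. Define
$$
A=\{(z,u)\mid u\in V\setminus\{0\},\ z\in P_u\}\subseteq\FQQ\times V.
$$
Since $\mu P_u=P_{\mu u}$ for $\mu\in\Fq^*$, this set is a cone.

\begin{theorem}\label{thmeven}
Let $q$ be even, $k\le m$ and $v=q^k\ge4$. Then $\cC_A$ has length $n=(v-1)(Q+1)/(q-1)$ and dimension $n-2m-k$. It is $(2,\frac v2)$-list decodable, and its list size distribution is given in Table~\ref{table1}. For fixed $v$, its density tends to $(1-\frac1v)^2$ as $m\to\infty$.
\end{theorem}
\begin{proof}
Put $A_0=A\cup\{(0,0)\}$ and $M=|A_0|=(v-1)Q+v$. For $(d,s)\in\FQQ\times V$, we have
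$$
r_{A_0}(d,s)=\sum_{u\in V}|P_u\cap(d+P_{s+u})|.
$$
If $d=0$ and $s\ne0$, this sum vanishes because the circles are disjoint. If $d\ne0$, it equals $0$ or $v$ by Lemma~\ref{lemcircles}. Thus $r_{A_0}$ takes only these two values on nonzero syndromes. The first moment identity
$$
\sum_{z\ne0}r_{A_0}(z)=M(M-1)
$$
shows that the value $v$ occurs exactly $M(M-1)/v$ times.

For $z\in A$, we have $r_{A_0}(z)=r_A(z)+2>0$, and hence $r_A(z)=v-2$. For $z\notin A_0$, we have $r_A(z)=r_{A_0}(z)$. This equals $v$ for exactly
$$
\frac{M(M-1)}v-(M-1)=\frac{(v-1)^2Q(Q+1)}v
$$
such syndromes and equals $0$ for the others. Lemma~\ref{lemcone} now gives Table~\ref{table1}, and all list sizes are at most $\frac v2$.

Since $v\ge4$, the number of syndromes with a nonempty list exceeds $(v-1)^2Q^2/v>\frac12vQ^2$. These syndromes cannot lie in a proper subspace, so the parity check matrix has rank $2m+k$. Finally, $B_q(n)\sim\frac12(v-1)^2Q^2$, while $Lq^N=\frac12v^2Q^2$. This gives the limiting density.
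\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.8}
\caption{List size distribution of Theorem~\ref{thmeven}}\label{table1}
\begin{tabular}{|c|c|c|}
\hline
Syndrome $z$ & List size $\Lambda(z)$ & Frequency \\ \hline
$z=0$ & $1$ & $1$ \\ \hline
$z\in A$ & $\frac{v-q+2}{2}$ & $(v-1)(Q+1)$ \\ \hline
$z\notin A_0$, $r_A(z)=v$ & $\frac v2$ & $\frac{(v-1)^2Q(Q+1)}{v}$ \\ \hline
$z\notin A_0$, $r_A(z)=0$ & $0$ & $\frac{(2v-1)Q(Q-v+1)}{v}-v$ \\ \hline
\end{tabular}
\end{table}

\begin{example}
Take $q=2$ and $v=4$. We obtain binary codes of length $3(2^m+1)$ with $2m+2$ parity checks and list size two. Their density tends to $\frac9{16}>\frac12$. For $m=2$, we get a $[15,9]$ code, whose length is optimal because $B_2(16)=137>2\cdot2^6$. For $m=3$, we get a $[27,19]$ code. Among its $255$ nonzero syndromes, $189$ have a list of size two and $66$ have an empty list.
\end{example}

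\begin{example}
Take $q=2$ and $v=8$. The list size is four and the density tends to $\frac{49}{64}$. For $m=5$, we get a $[231,218]$ code of density $26797/32768>0.81$.
\end{example}

\begin{remark}
For $q=2$ and $g=2^k\ge4$, the set $A_0$ shows that
$$
\alpha_g(\F_2^N)\ge\Big(1-\frac1g\Big)\sqrt{g2^N}+g
$$
whenever $N\ge3k$ and $N\equiv k\pmod2$.
\end{remark}

\section{Codes in Odd Characteristic}\label{sec4}

In this section $q$ is odd. The circles are replaced by parabolas, and the cancellation comes from the quadratic character. We call an $\Fq$-linear map $\iota:\F_v\to\FQ$ {\em character preserving} if
$$
\eta_Q(\iota(u))=\eta_v(u)\qquad\text{for all }u\in\F_v.
$$
Such a map is injective. If $m/k$ is an odd integer, the inclusion of fields is an example. To reach every redundancy, we need these maps for other values of $m$ as well.

\begin{lemma}\label{lemembed}
If $m\equiv k\pmod2$ and $m\ge v$, then a character preserving map $\iota:\F_v\to\FQ$ exists.
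\end{lemma}

This is an application of Weil's bound, and the proof is in the Appendix. For the rest of the section we fix a character preserving map $\iota$. The discriminant calculation in the next lemma is taken from \cite[Section 3]{CRV}.

\begin{lemma}\label{lemparabolas}
Let $a,c\in\FQ$ and $s\in\F_v$, not all zero. For $u\in\F_v\setminus\{0,s\}$, let $\varphi(u)$ be the number of $x\in\FQ$ with
\begin{equation}\label{eqparabola}
\frac{x^2}{\iota(u)}+\frac{(a-x)^2}{\iota(s-u)}=c.
\end{equation}
\begin{enumerate}
\item[1)] If $s=0$, then $\varphi$ is identically $1$ when $a\ne0$ and identically $0$ when $a=0$.
\item[2)] If $s\ne0$, put $\varepsilon=\eta_Q(\iota(s)c-a^2)$. Then
$$
\varphi(u)=1+\varepsilon\,\eta_v(u(s-u))\qquad\text{and}\qquad\sum_{u\ne0,s}\varphi(u)=v-2-\varepsilon\,\eta_v(-1).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
1) Here (\ref{eqparabola}) becomes $2ax-a^2=c\,\iota(u)$. It has one solution if $a\ne0$. If $a=0$, then $c\ne0$ and there is no solution.

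2) Since $\iota(u)+\iota(s-u)=\iota(s)\ne0$, clearing denominators gives the quadratic equation
$$
\iota(s)x^2-2a\,\iota(u)x+a^2\iota(u)-c\,\iota(u)\iota(s-u)=0.
$$
Its discriminant is $4\,\iota(u)\iota(s-u)(\iota(s)c-a^2)$. As $\iota$ is character preserving, the formula for $\varphi(u)$ follows. Moreover, $s/u-1$ runs over $\F_v\setminus\{0,-1\}$ when $u$ runs over $\F_v\setminus\{0,s\}$. Hence
\begin{equation}\label{eqjacobi}
\sum_{u\ne0,s}\eta_v(u(s-u))=\sum_{u\ne0,s}\eta_v\Big(\frac su-1\Big)=-\eta_v(-1),
\end{equation}
which gives the sum of $\varphi$.
\end{proof}

Define
$$
A=\Big\{\Big(x,\frac{x^2}{\iota(u)},u\Big)\ \Big|\ x\in\FQ,\ u\in\F_v^*\Big\}\subseteq\FQ\times\FQ\times\F_v.
$$
Multiplication by $\mu\in\Fq^*$ replaces the parameters $(x,u)$ by $(\mu x,\mu u)$, so $A$ is a cone.

\begin{theorem}\label{thmodd}
Let $q$ be odd and let $\iota:\F_v\to\FQ$ be character preserving. Then $\cC_A$ has length $n=(v-1)Q/(q-1)$ and dimension $n-2m-k$. It is $(2,\frac{v-1}2)$-list decodable, and its list size distribution is given in Table~\ref{table2}. For fixed $v$, its density tends to $1-\frac1v$ as $m\to\infty$.
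\end{theorem}
\begin{proof}
Let $z=(a,c,s)$ be a nonzero syndrome. In the notation of Lemma~\ref{lemparabolas}, we have $r_A(z)=\sum_{u\ne0,s}\varphi(u)$.

If $s=0$, then $z\notin A$, and $r_A(z)$ equals $v-1$ for $a\ne0$ and $0$ for $a=0$. If $s\ne0$, then $r_A(z)=v-2-\varepsilon\,\eta_v(-1)$, and $z\in A$ exactly when $\varepsilon=0$. For fixed $a$ and $s\ne0$, one value of $c$ gives $\varepsilon=0$, and each sign of $\varepsilon$ occurs for $(Q-1)/2$ values of $c$. Lemma~\ref{lemcone} now gives Table~\ref{table2}. Since $v\ge q\ge3$, all list sizes are at most $\frac{v-1}2$.

More than half of the $vQ^2$ syndromes have a nonempty list, so the parity check matrix has rank $2m+k$. Finally, $B_q(n)\sim\frac12(v-1)^2Q^2$ and $Lq^N=\frac12(v-1)vQ^2$.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.8}
\caption{List size distribution of Theorem~\ref{thmodd}}\label{table2}
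\begin{tabular}{|c|c|c|}
\hline
Syndrome $z=(a,c,s)$ & List size $\Lambda(z)$ & Frequency \\ \hline
$z=0$ & $1$ & $1$ \\ \hline
$s=0$, $a=0$, $c\ne0$ & $0$ & $Q-1$ \\ \hline
$s=0$, $a\ne0$ & $\frac{v-1}2$ & $Q(Q-1)$ \\ \hline
$s\ne0$, $\varepsilon=0$ & $\frac{v-q+2}2$ & $(v-1)Q$ \\ \hline
$s\ne0$, $\varepsilon=-\eta_v(-1)$ & $\frac{v-1}2$ & $\frac{(v-1)Q(Q-1)}2$ \\ \hline
$s\ne0$, $\varepsilon=\eta_v(-1)$ & $\frac{v-3}2$ & $\frac{(v-1)Q(Q-1)}2$ \\ \hline
\end{tabular}
\end{table}

\begin{example}
For $k=1$ and odd $m$, we recover the extended BCH code with columns $(x,x^2,1)$. For instance, $q=5$ and $m=3$ give a $[125,118]$ code. It has $46500$ syndromes with a list of size two, $31501$ with a list of size one, and $124$ with an empty list.
\end{example}

\begin{example}
For $q=3$, $k=2$ and $m=6$, we get a $[2916,2902]$ ternary code with list size four and density greater than $\frac89$.
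\end{example}

\section{Codes With Arbitrary List Size and Redundancy}\label{sec5}

Theorems~\ref{thmeven} and \ref{thmodd} cover only special list sizes, and only certain redundancies for each of them. We remove both restrictions by keeping a random subset of the curves and appending only part of the index $u$. The argument is the same in both characteristics, so we first isolate the properties that it uses.

\begin{definition}\label{defbal}
Let $V$ and $G_0$ be $\Fq$-spaces of dimensions $k$ and $2m$. A family of pairwise disjoint sets $P_u\subseteq G_0\setminus\{0\}$, indexed by $u\in V\setminus\{0\}$, is {\em balanced} if the following conditions hold.
\begin{enumerate}
\item[i)] We have $|P_u|\ge Q-1$ and $\mu P_u=P_{\mu u}$ for all $\mu\in\Fq^*$.
\item[ii)] For each $s\in V$, there is a set $\Phi_s$ of at most $v+1$ functions $\varphi:V\setminus\{0,s\}\to[0,2]$, each with $\sum_u\varphi(u)\le v$, having the following property. For every $d\in G_0\setminus\{0\}$, some $\varphi\in\Phi_s$ satisfies
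$$
|P_u\cap(d-P_{s-u})|\le\varphi(u)\qquad\text{for all }u\in V\setminus\{0,s\}.
$$
\end{enumerate}
\end{definition}

\begin{lemma}\label{lembal}
If $m\equiv k\pmod2$ and $m\ge v$, then a balanced family exists.
\end{lemma}
\begin{proof}
For even $q$, we have $m\ge v\ge k$, and we take the circles of Section~\ref{sec3}. Let $\Phi_s$ consist of the restrictions of the constant $1$ and of the $v$ functions $1-\chi$, where $\chi$ is an additive character of $V$. These functions take values in $[0,2]$ and have sum at most $v$. Condition ii) follows from Lemma~\ref{lemcircles}.

For odd $q$, take $\iota$ from Lemma~\ref{lemembed}, and put $V=\F_v$, $G_0=\FQ\times\FQ$ and
$$
P_u=\{(x,x^2/\iota(u))\mid x\in\FQ^*\}.
$$
These sets are disjoint because $\iota$ is injective, and they satisfy Condition i). Let $\Phi_0$ consist of the constant $1$. For $s\ne0$, let $\Phi_s$ consist of the three functions $1+\varepsilon\,\eta_v(u(s-u))$ with $\varepsilon\in\{0,\pm1\}$. Condition ii) follows from Lemma~\ref{lemparabolas} and (\ref{eqjacobi}).
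\end{proof}

The bound on $|\Phi_s|$ does not depend on $m$. A random choice of curves therefore has to meet at most $v^2$ conditions, however many syndromes there are. This is what makes the final estimate uniform in $N$.

\begin{lemma}\label{lemrandom}
Let the sets $\Phi_s$ be as in Definition~\ref{defbal}. Let $0\le p\le1$ and $E=8\sqrt{qv\ln v}$. Then there is a cone $U\subseteq V$ with $|U|\ge p(v-1)-E$ such that
$$
\sum_{u\in U\cap(s-U)}\varphi(u)\le p^2v+E
$$
for all $s\in V\setminus\{0\}$ and all $\varphi\in\Phi_s$.
\end{lemma}
\begin{proof}
There are $D=(v-1)/(q-1)$ orbits of $\Fq^*$ on $V\setminus\{0\}$. Include each orbit in $U$ independently with probability $p$. Fix $s\ne0$ and $\varphi\in\Phi_s$, and let $X$ be the sum in the statement.

If $u$ is not a multiple of $s$, then $u$ and $s-u$ lie in different orbits, and both belong to $U$ with probability $p^2$. There are $q-2$ multiples of $s$ in $V\setminus\{0,s\}$. Therefore $\mathbb EX\le p^2v+2q$.

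Changing the choice for one orbit affects at most $2(q-1)$ terms of $X$, each by at most $2$. It changes $|U|$ by $q-1$. Hence Lemma~\ref{lemmcd} applies to both $X$ and $|U|$ with $c=4(q-1)$, and $Dc^2<16qv$. Put $x=5\sqrt{qv\ln v}$. Each of the events
$$
X\ge\mathbb EX+x\qquad\text{and}\qquad|U|\le p(v-1)-x
$$
has probability at most $v^{-25/8}$. As $s$ and $\varphi$ vary, there are at most $(v-1)(v+1)+1=v^2$ such events, so some choice of $U$ avoids them all. It remains to note that $x+2q\le E$, which holds because $v\ge q\ge2$.
\end{proof}

We can now construct cones of nearly the largest possible size.

\begin{theorem}\label{thmcone}
For every prime power $q$, there is a constant $c_q$ with the following property. For all integers $N\ge L\ge2$, there is a cone $A\subseteq\Fq^N$ such that $r_A(z)\le2L-2$ for every $z\ne0$ and
$$
|A|\ge\left(1-c_q\Big(\frac{\ln L}L\Big)^{1/3}\right)\sqrt{2Lq^N}.
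$$
\end{theorem}
\begin{proof}
We may assume that $L$ is large in terms of $q$. For the remaining values of $L$, the empty cone suffices once $c_q$ is large enough. Put $t=(L/\ln L)^{1/3}$.

We first choose the parameters. Let $\ell$ be the least integer with
$$
\ell\equiv N\pmod2\qquad\text{and}\qquad q^\ell\ge L/t^2,
$$
and put $m=(N-\ell)/2$. Let $k$ be the least integer with
$$
k\equiv m\pmod2\qquad\text{and}\qquad q^{2k-\ell}\ge2L.
$$
Put $v=q^k$ and $w=q^{k-\ell}$. Then $v/w=\Theta(L/t^2)$ and $2L\le vw<2q^4L$. It follows that
\begin{equation}\label{eqsizes}
v=\Theta(L/t),\qquad w=\Theta(t).
\end{equation}
For large $L$, we thus have $0<\ell<k$ and $m\ge(L-\ell)/2\ge v$. By Lemma~\ref{lembal}, there is a balanced family $\{P_u\}$ with these values of $k$ and $m$.

Let $E=8\sqrt{qv\ln v}$. Since $\ln L/L=t^{-3}$, (\ref{eqsizes}) gives
\begin{equation}\label{eqerror}
\frac Ev=O\Big(\sqrt{\frac{t\ln L}{L}}\Big)=O(1/t),\qquad wE+v=O(L/t).
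\end{equation}
Hence we can define $p>0$ by
\begin{equation}\label{eqp}
p^2vw=2L-2-wE-v=2L\,(1-O(1/t)).
\end{equation}
The bounds on $vw$ show that $p\le1$ and $p=\Theta(1)$. Let $U\subseteq V$ be the cone given by Lemma~\ref{lemrandom} for this $p$.

Next we define the cone. Choose a subspace $W\subseteq V$ with $|W|=w$, and put
$$
A=\{(z,u+W)\mid u\in U,\ z\in P_u\}\subseteq G_0\times V/W.
$$
The ambient space has dimension $2m+\ell=N$, and $A$ is a cone by Condition i). Since the sets $P_u$ are disjoint, each element of $A$ determines its index $u$. For $d\in G_0$ and a coset $T\in V/W$, we therefore have
\begin{equation}\label{eqrep}
r_A(d,T)=\sum_{s\in T}\ \sum_{u\in U\cap(s-U)}|P_u\cap(d-P_{s-u})|.
\end{equation}

Suppose that $d=0$ and $T\ne W$. Then every $s\in T$ is nonzero, and $P_u\cap(-P_{s-u})=P_u\cap P_{u-s}$ is empty. Thus $r_A(0,T)=0$.

Suppose that $d\ne0$. By Condition ii) and Lemma~\ref{lemrandom}, the inner sum in (\ref{eqrep}) is at most $p^2v+E$ for every $s\ne0$. By Condition ii) alone, it is at most $v$ for $s=0$. Since $|T|=w$, (\ref{eqp}) yields
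$$
r_A(d,T)\le w(p^2v+E)+v=2L-2.
$$

It remains to estimate the size of $A$. Using $Q\ge v$, $p=\Theta(1)$ and (\ref{eqerror}), we obtain
$$
|A|\ge(p(v-1)-E)(Q-1)=pvQ\,(1-O(1/t)).
$$
Since $q^N=Q^2v/w$, (\ref{eqp}) gives
$$
(pvQ)^2=p^2vw\,q^N=2Lq^N(1-O(1/t)).
$$
These two estimates prove the claimed bound on $|A|$.
\end{proof}

The estimate (\ref{eqmain}) follows at once.

\begin{theorem}\label{thmmain}
Let $q$ be a prime power. For all integers $N\ge L\ge2$,
$$
\left(1-c_q\Big(\frac{\ln L}L\Big)^{1/3}\right)\frac{\sqrt{2Lq^N}}{q-1}\ \le\ n_q(N,L)\ \le\ \frac{\sqrt{2Lq^N}}{q-1}+1.
$$
\end{theorem}
\begin{proof}
Let $A$ be the cone of Theorem~\ref{thmcone}. By Lemma~\ref{lemcone}, the code $\cC_A$ is $(2,L)$-list decodable. Its length is $|A|/(q-1)$, which gives the lower bound. The upper bound follows from (\ref{eqsphere}) and $B_q(n)\ge\frac12(q-1)^2(n-1)^2$.
\end{proof}

For $q=2$, Theorem~\ref{thmcone} also gives the counterpart in $\F_2^N$ of the theorem of Cilleruelo, Ruzsa and Vinuesa.

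\begin{theorem}\label{thmsidon}
There is an absolute constant $c$ such that, for all integers $N\ge g\ge2$,
$$
\left(1-c\Big(\frac{\ln g}g\Big)^{1/3}\right)\sqrt{g2^N}\ \le\ \alpha_g(\F_2^N)\ \le\ \sqrt{g2^N}+1.
$$
In particular,
$$
\lim_{g\to\infty}\liminf_{N\to\infty}\frac{\alpha_g(\F_2^N)}{\sqrt{g2^N}}
=\lim_{g\to\infty}\limsup_{N\to\infty}\frac{\alpha_g(\F_2^N)}{\sqrt{g2^N}}=1.
$$
\end{theorem}
\begin{proof}
For the lower bound, apply Theorem~\ref{thmcone} with $q=2$ and $L=\lfloor g/2\rfloor+1$. This choice satisfies $2\le L\le g$ and $2L-2\le g\le2L$. For the upper bound, any set $A$ counted by $\alpha_g$ satisfies $|A|(|A|-1)\le g(2^N-1)$.
\end{proof}

\begin{remark}
The codes of Theorem~\ref{thmmain} have a simple list decoder. Given a syndrome $(d,T)$, run through the pairs $(s,u)$ in (\ref{eqrep}) and solve the equation of degree at most two from Lemma~\ref{lemcircles} or Lemma~\ref{lemparabolas}. There are at most $vw=O(L)$ such equations, regardless of the length of the code.
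\end{remark}

\section{Conclusion}\label{sec6}

We have shown that, over every finite field, linear codes with a large constant list size come arbitrarily close to the sphere-packing bound for two errors. Equivalently, in the binary case, the factor $\sqrt2$ in the Sidon problem for $\F_2^N$ disappears as the permitted multiplicity grows. We have also determined the list size distributions of two explicit classes of codes with limiting density $1-O(1/L)$.

These results do not determine the limiting density for any fixed $L$. In particular, they do not improve the known bounds for $L=1$. The corresponding question for three or more errors also remains open, since our cancellation relies on each pair of curves leading to a quadratic equation.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lemembed}]
Fix a basis of $\F_v$ over $\Fq$. To an element $u\in\F_v$ with coordinates $(u_0,\ldots,u_{k-1})$, attach the polynomial $f_u(X)=\sum_iu_iX^i$. Let $\xi\in\FQ$ have degree $m$ over $\Fq$, and note that $m\ge3^k\ge k^2$. For $\tau\in\FQ$, define the $\Fq$-linear map
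$$
\iota_\tau(u)=f_u(\xi^k)+\tau f_u(\xi).
$$
For $u\ne0$, we have $f_u(\xi)\ne0$, so we may write
$$
\iota_\tau(u)=f_u(\xi)(\tau+\gamma_u),\qquad\text{where }\gamma_u=\frac{f_u(\xi^k)}{f_u(\xi)}.
$$

We claim that $\gamma_u\ne\gamma_{u'}$ when $u$ and $u'$ are linearly independent over $\Fq$. Indeed,
$$
f_u(X^k)f_{u'}(X)-f_{u'}(X^k)f_u(X)=\sum_{0\le i,j<k}(u_iu'_j-u'_iu_j)X^{ki+j}
$$
is then a nonzero polynomial over $\Fq$ of degree less than $k^2\le m$. It cannot vanish at $\xi$.

Let $R$ be a set of representatives of the $\Fq^*$-orbits on $\F_v^*$, and put $D=|R|=(v-1)/(q-1)$. Since $m\equiv k\pmod2$, the characters $\eta_Q$ and $\eta_v$ agree on $\Fq^*$. It is therefore enough to find $\tau$ with $\eta_Q(\iota_\tau(u))=\eta_v(u)$ for all $u\in R$. This amounts to
\begin{equation}\label{eqsigns}
\eta_Q(\tau+\gamma_u)=\sigma_u\qquad\text{for all }u\in R,
\end{equation}
where $\sigma_u=\eta_v(u)\eta_Q(f_u(\xi))\in\{\pm1\}$. Consider
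$$
Z=\sum_{\tau\in\FQ}\ \prod_{u\in R}\big(1+\sigma_u\eta_Q(\tau+\gamma_u)\big).
$$
The elements $\gamma_u$, $u\in R$, are distinct. Expanding the product and applying Lemma~\ref{lemweil} to each nonempty subset of $R$, we get
$$
Z\ge Q-2^D(D-1)\sqrt Q.
$$
Since $m\ge v>2D$, we have $\sqrt Q\ge3^D\ge D2^D$. Hence $Z\ge2^D\sqrt Q\ge D4^D$.

The $D$ values $\tau=-\gamma_u$ contribute at most $D2^{D-1}$ to $Z$ in total. Some other value of $\tau$ must therefore give a positive product. For that value every factor equals $2$, which is (\ref{eqsigns}).
\end{proof}

\end{document}
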